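# Sharp Poisson approximation and coalescence of bumping routes in the Robinson–Schensted correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We insert the number $m+\frac12$ into a Plancherel-distributed infinite Young tableau. Marciniak, Maślanka and Śniady proved that, in any fixed number of columns next to the $y$-axis, the resulting bumping route has a Poisson limit. We prove a total variation approximation which is valid in $m^{1/5-o(1)}$ columns, and we show that the exponent $\frac15$ is optimal. We also identify the joint limit of different routes as a system of coalescing Poisson processes. Consequently, the probability that the box $(x,y)$ lies on some bumping route tends to $4^{-x}\binom{2x}{x}$ as $y\to\infty$.

## 1. Introduction

### 1.1. Notations

Tableaux are drawn in the French convention, with rows and columns numbered by $\mathbb N_0=\{0,1,\dots\}$. We write $\mathbb Y_n$ for the set of partitions of $n$, and $f^\lambda$ for the number of standard tableaux of shape $\lambda$.

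Throughout, $\mathcal T$ is an infinite standard Young tableau with the *Plancherel distribution*. This means that $\mathcal T|_{\le n}$, the part formed by the entries $1,\dots,n$, equals any given standard tableau of shape $\lambda\in\mathbb Y_n$ with probability $f^\lambda/n!$.

We denote by $\xi_0<\xi_1<\cdots$ a Poisson point process on $\mathbb R_+$ with unit intensity, and by $N(z)$ its counting function. The total variation distance is denoted by $\delta$.

### 1.2. Bumping routes

Let $m\in\mathbb N_0$. The *bumping route* of $m+\frac12$ is the set of boxes altered by the Schensted row insertion of this number into $\mathcal T$. In the row $y$ it has one box, whose column is denoted by $\mathcal T_{\leftsquigarrow m+1/2}(y)$.

The route also has a *lazy parametrization*. For $n\ge m$, let $x_m^{(n)}$ be the column of the box created by inserting $m+\frac12$ into $\mathcal T|_{\le n}$. The row and the time at which the route reaches the column $x$ are
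$$Y_x=\min\{y:\mathcal T_{\leftsquigarrow m+1/2}(y)\le x\},\qquad T_x=\min\{n\ge m:x_m^{(n)}\le x\}.$$

### 1.3. Earlier results. The main problem

Romik and Śniady [RŚ16] found the limit shape of a route in the region $x,y\asymp\sqrt m$. Gaussian fluctuations of row insertion were later studied by Marciniak and Śniady [MŚ23].

Near the $y$-axis, Marciniak, Maślanka and Śniady [MMŚ21, Theorem 1.2 and Proposition 4.4] proved that for each **fixed** $K$ both vectors
$$(2m/Y_x)_{0\le x\le K}\qquad\text{and}\qquad (m/\sqrt{T_x})_{0\le x\le K}$$
converge in distribution to $(\xi_x)_{0\le x\le K}$ as $m\to\infty$. A closely related result on the first column is due to Azangulov and Ovechkin [AO20].

As far as I know, the theorem of [MMŚ21] has not been strengthened since. It gives no rate of convergence, does not allow $K$ to grow, and concerns a single route. We remove these three restrictions.

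### 1.4. The main result

Put
$$\delta_{m,K}=\delta\Big((T_x)_{0\le x\le K},\ \big(\lceil m^2/\xi_x^2\rceil\big)_{0\le x\le K}\Big).$$

**Theorem 1.1 (The main result).** *There is an absolute constant $C$ such that for all $m\ge3$ and $K\ge1$*
$$\delta_{m,K}\le C(\log m)^C\left(\frac{K^5}{m}\right)^{1/3}.\tag{1.1}$$
*Moreover, $\mathcal T$ and $(\xi_x)$ can be coupled so that, outside an event whose probability is at most the right-hand side of (1.1), for all $0\le x\le K$*
$$T_x=\left\lceil \frac{m^2}{\xi_x^2}\right\rceil,\qquad \left|\frac{2m}{Y_x}-\xi_x\right|\le C(\log m)^C\left(\frac{K^2}{m}\right)^{2/3}\xi_x .\tag{1.2}$$

The proof is completed in Section 5.

### 1.5. How many columns are Poissonian?

By (1.1), $\delta_{m,K}\to0$ when $K$ is smaller than $m^{1/5}$ by a suitable power of $\log m$. Slightly above this threshold the approximation fails.

**Theorem 1.2.** *There is a constant $A$ such that for $K_m=\lceil m^{1/5}(\log m)^A\rceil$*
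$$\lim_{M\to\infty}\frac1M\sum_{M\le m<2M}\delta_{m,K_m}=1 .$$

Thus $\delta_{m,K_m}\to1$ along a set of integers of density one. We prove this in Section 6. The optimality concerns total variation for the times $T_x$; weaker approximations may hold in more columns.

### 1.6. The bumping tree

The union of the routes over all $m$ is the *bumping tree* [Duz19]. In [MMŚ21, Section 1.13] it is conjectured that the tree converges to some process of jumping and coalescing particles. The authors also ask for a precise form of the observation that the tree covers few boxes. The next two results answer these questions.

Let $N_1,\dots,N_l$ be independent Poisson counting processes with intensities $0<s_1<\dots<s_l$. They are strictly ordered for large $z$. We read them as $z$ decreases from $\infty$ to $0$ and glue them as follows. We set $X_1=N_1$. The process $X_i$ follows $N_i$ until it meets $X_{i-1}$, and follows $X_{i-1}$ afterwards.

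**Theorem 1.3.** *If $M\to\infty$ and $m_i/M\to s_i$, then the finite-dimensional distributions of*
$$z\mapsto\Big(\mathcal T_{\leftsquigarrow m_i+1/2}\big(\lfloor 2M/z\rfloor\big)\Big)_{1\le i\le l},\qquad z>0,$$
*converge to those of $(X_1,\dots,X_l)$.*

**Theorem 1.4.** *For each $x\in\mathbb N_0$,*
$$\lim_{y\to\infty}\mathbb P\big((x,y)\text{ belongs to the bumping tree}\big)=4^{-x}\binom{2x}{x}.$$

Both are proved in Section 7.

### 1.7. Overview of the paper. Sketch of the proof

A route leaves the column $k$ when this column becomes as long as its left neighbour (Section 2). The growth histories which avoid such a collision are translates of arbitrary histories by the vector $(1^k)$. Translations of this kind are familiar from walks conditioned to stay in a Weyl chamber, cf. [OC03].

In Section 3 we estimate the effect of this translation on the square root of the Plancherel measure. For the addition of one box to a fixed row, approximate invariance is the main idea of [MMŚ23], which builds on an argument of Vershik and Kerov. We need quantitative versions, including one on the rare event of a collision.

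The central step is in Section 4. An exact identity expresses the state after a collision through the down–up operator, and the spectral theorem then shows that the collision is quickly forgotten. At time $n$, each collision costs an error of about $(k/\sqrt n)^{1/3}$. Summing $K$ such errors with $\sqrt n\approx m/K$ gives (1.1).

Theorem 1.2 holds because consecutive jumps of a route repel each other. Theorems 1.3 and 1.4 come from combining the translations for several values of $k$.

## 2. Bumping routes and gaps between the columns

### 2.1. Column lengths

For $i\ge1$, let $\lambda^{(n)}_i$ be the length of the column $i-1$ of $\mathcal T|_{\le n}$. We treat partitions as integer sequences, with unit vectors $e_i$, and write
$$\omega_k=e_1+\dots+e_k,\qquad \ell_i=\lambda_i-i,\qquad g_k=\lambda_k-\lambda_{k+1},$$
with $\omega_0=0$ and $g_0=\infty$. Functions on partitions are extended by zero to other sequences. Put
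$$\psi(\lambda)=\frac{f^\lambda}{\sqrt{|\lambda|!}},\qquad R^\pm_\nu(\lambda)=\frac{\psi(\lambda\pm\nu)}{\psi(\lambda)}.$$

The sequence $(\lambda^{(n)})$ is the Plancherel growth process. It is a Markov chain, and every path $\gamma_a\nearrow\dots\nearrow\gamma_b$ with $|\gamma_a|=a$ has probability
$$\psi(\gamma_a)\,\psi(\gamma_b)\sqrt{a!/b!}.\tag{2.1}$$
In particular, $\lambda^{(n)}$ has the Plancherel law $\mathbb P_n=\psi^2$.

### 2.2. The dynamics of a route

The lazy route occupies an outer corner of the current shape, and moves to the next row when this corner is filled. The column $k$ has an outer corner if and only if $g_k>0$. Hence $x_m^{(m)}$ is the number of parts of $\lambda^{(m)}$, and
$$x_m^{(n+1)}=\max\{k\le x_m^{(n)}:g_k(\lambda^{(n+1)})>0\},\qquad Y_x=\lambda_{x+1}^{(T_x)}.\tag{2.2}$$

The following symmetry is the only result of [MMŚ21] which we use.

**Fact 2.1** ([MMŚ21, Proposition 3.1 and Lemma 3.8]). *Let $n\ge m$ and $\kappa^{(n-m)}=0$. For $t>n-m$, let $\kappa^{(t)}=\kappa^{(t-1)}+1$ if the part with index $\kappa^{(t-1)}+1$ grows at time $t$, and $\kappa^{(t)}=\kappa^{(t-1)}$ otherwise. Then $(x_m^{(n)},\lambda^{(n)})$ and $(\kappa^{(n)},\lambda^{(n)})$ have the same law.*

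Row insertion is reversible. So the pairs $(\mathcal T|_{\le n},m)$ with $\lambda^{(n)}=\lambda$ and $x_m^{(n)}=k$ are counted by $f^{\lambda+e_{k+1}}$. This gives
$$\sum_{m=0}^n\mathbb P\big(x_m^{(n)}=k,\ \lambda^{(n)}=\lambda\big)=\sqrt{n+1}\,\psi(\lambda)\psi(\lambda+e_{k+1}).\tag{2.3}$$

### 2.3. Conventions for estimates

The letters $c,C$ denote positive absolute constants, and $\asymp$ means equality up to such constants. We write $a\lesssim b$, or $a=\tilde O(b)$, if $|a|\le C(\log n)^Cb$. Here $n$ is the size of the partitions in question, always assumed large. Finally,
$$p_k=p_{k,n}=(k/\sqrt n)^{1/3}.$$

## 3. The Plancherel measure near the edge

In this section $\theta=\sqrt n$ and $L=\log^2n$.

### 3.1. The discrete Bessel kernel

Let $\mathbf P$ be the mixture of the measures $\mathbb P_s$ in which $s$ is Poisson with mean $n$. Write $j_x=J_x(2\theta)$ and $j'_x=J_x'(2\theta)$ for the Bessel function and its derivative, and let $\mathbf j_x=(j_{x+s})_{s\ge1}\in\ell^2$.

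By [BOO00, Theorem 2 and Proposition 2.9], under $\mathbf P$ the set $\{\ell_i\}$ is determinantal with the projection kernel
$$\mathsf K(x,y)=\langle\mathbf j_x,\mathbf j_y\rangle=\theta\,\frac{j_xj_{y+1}-j_{x+1}j_y}{x-y}.\tag{3.1}$$

We use Olver's asymptotics [DLMF, 10.20.4 and 10.20.7]. There is a function $\zeta$, with $\zeta(z)/(1-z)$ continuous and positive, for which the following holds. Put $z=2\theta/x$, $a=x^{2/3}\zeta(z)$, $\phi=(4\zeta/(1-z^2))^{1/4}$, $\langle a\rangle=1+|a|$ and $\mathcal E=\exp(-\frac23a_+^{3/2})$. Then, uniformly for $\theta\le x\le3\theta$,
$$j_x=\frac{\phi}{x^{1/3}}\Big(\mathrm{Ai}(a)+o\big(\mathcal E\langle a\rangle^{-1/4}\big)\Big),\qquad j_x'=-\frac{2}{z\phi x^{2/3}}\Big(\mathrm{Ai}'(a)+o\big(\mathcal E\langle a\rangle^{1/4}\big)\Big).$$

The standard asymptotics of the Airy function give $\langle a\rangle^{1/2}\mathrm{Ai}^2+\langle a\rangle^{-1/2}\mathrm{Ai}'^2\asymp\mathcal E^2$. Set
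$$q_x=\theta^{-1/2}\big(|2\theta-x|+\theta^{1/3}\big)^{1/2}.$$
Since $\langle a\rangle\asymp\theta^{2/3}q_x^2$, we obtain
$$\theta\big(q_xj_x^2+q_x^{-1}j_x'^2\big)\asymp\mathcal E^2\qquad(\theta\le x\le3\theta).\tag{3.2}$$
Here $\mathcal E=1$ for $x\le2\theta$, and $\mathcal E\le Ce^{-c(x-2\theta)\theta^{-1/3}}$ otherwise. Outside this range we only need the classical bounds $j_x^2\le C/\theta$ for $|x|\le\theta$, and $|j_x|\le\theta^x/x!$ for $x\ge0$.

Let $\nabla$ be the forward difference in $x$. By (3.2) and the recurrences $j_{x\mp1}=\frac x{2\theta}j_x\pm j_x'$, we have $\theta(\nabla^ij_x)^2\le Cq_x^{2i-1}\mathcal E^2$ for $i=0,1,2$. Summation gives
$$\|\nabla^i\mathbf j_y\|^2\le Cq_x^{2i+1}\qquad(y\ge x\ge\theta,\ \ i=0,1,2).\tag{3.3}$$

In the other direction, the same recurrences give
$$\mathsf K(x-1,x-1)\ge \mathsf K(x-1,x)=\theta\Big(\big(1-\tfrac{x^2}{4\theta^2}\big)j_x^2+j_x'^2\Big).$$
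Therefore
$$\mathsf K(x,x)\asymp q_x,\qquad \sum_{y\ge x}\mathsf K(y,y)\asymp\theta q_x^3\qquad(\theta\le x\le2\theta-3\theta^{1/3}).\tag{3.4}$$

### 3.2. Rigidity

Let $Q_x(\lambda)$ be the number of boxes of $\lambda$ with content $x$. For $x\ge0$ it equals $\#\{i:\ell_i\ge x\}$. Call $\lambda$ *rigid* if $|Q_x-\mathbf EQ_x|\le L$ for $|x|<2\theta+L\theta^{1/3}$, and $Q_x=0$ for all other $x$.

**Lemma 3.1.** *Under $\mathbf P$ and under $\mathbb P_n$, a partition is rigid with probability $1-O(n^{-10})$.*

*For some constant $c_0>0$ and each $r\le c_0\theta$, there is an interval $I_r\subset[\theta,3\theta]$ which contains $\ell_r$ for every rigid $\lambda$. Its length is $\tilde O(1/p_r)$, and $q_x\lesssim p_r$ on $I_r$. In particular, rigid partitions satisfy $|\lambda_r-2\theta|\lesssim\theta p_r^2$.*

*Proof.* By transposition it suffices to treat $x\ge0$. For $0\le x<2\theta+L\theta^{1/3}$ we estimate
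$$\operatorname{Var}Q_x=\sum_{y\ge x>y'}\mathsf K(y,y')^2.$$
Since $\sum_yj_y^2=1$, formula (3.1) gives $\sum_{y,y'}(y-y')^2\mathsf K(y,y')^2\le4\theta^2$. So the pairs with $y-y'>\theta/2$ contribute $O(1)$.

For the other pairs, the numerator in (3.1) is $j_y\nabla j_{y'}-j_{y'}\nabla j_y$, whence
$$\mathsf K(y,y')^2\le \frac{C}{(y-y')^2}\Big(\frac{q_y}{q_{y'}}+\frac{q_{y'}}{q_y}\Big),\qquad \frac{q_{y'}}{q_y}\le1+\sqrt{\frac{|y-y'|}{1+|y-2\theta|}}.$$
Their contribution is at most
$$C\log\theta+C\sum_{|y|\le3\theta}(1+|y-x|)^{-1/2}(1+|y-2\theta|)^{-1/2}\le C\log\theta .$$

The variable $Q_x$ is distributed as a sum of independent Bernoulli variables [HKPV06, Theorem 7]. Bernstein's inequality bounds the probability of a deviation $L$ by $2e^{-cL}$. By (3.2), the expected number of points beyond $2\theta+L\theta^{1/3}$ is $O(e^{-cL})$. A union bound proves the first claim for $\mathbf P$. Conditioning on $|\lambda|=n$ costs only a factor $O(\theta)$.

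For $2L\le r\le c_0\theta$ take $I_r=\{x\ge0:|\mathbf EQ_x-r|\le L\}$. If $c_0$ is small, then (3.4) shows that $\ell_r\in I_r\subset[\theta,2\theta-3\theta^{1/3}]$, and that $\mathsf K(x,x)\asymp q_x\asymp p_r$ on $I_r$. So the length of $I_r$ is $O(L/p_r)$. For $r<2L$ take the interval from $\min I_{\lceil2L\rceil}$ to $2\theta+L\theta^{1/3}$. ∎

### 3.3. Small gaps

Put $d_r=g_r+1=\ell_r-\ell_{r+1}$.

**Lemma 3.2.** *For all $r,w\ge1$ (with $r\ge2$ in the last estimate),*
$$\mathbb E_nd_r^{-2}\lesssim p_r^2,\qquad \mathbb P_n(g_r\le1)\lesssim p_r^3,\qquad \mathbb P_n(d_{r-1}+d_r\le w)\lesssim(p_rw)^8 .$$

*Proof.* We may assume $r+1\le c_0\theta$. The correlation functions $\rho_i$ of $\mathbf P$ are Gram determinants of the vectors $\mathbf j_x$. For $x\ge\theta$ and $0<d'<d$, Hadamard's inequality and (3.3) give
$$\rho_2(x,x+d)\le Cq_x^2\min(1,q_x^2d^2),\qquad \rho_3(x,x+d',x+d)\le Cq_x^9d^6 .$$
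Here we used that $\mathbf j_{x+d}$ may be replaced by $\mathbf j_{x+d}-\mathbf j_x$, whose norm is at most $Cdq_x^{3/2}$. Likewise, $\mathbf j_{x+d'}$ may be replaced by its difference from the linear interpolation of the two outer vectors, whose norm is at most $Cd^2q_x^{5/2}$.

Let $\varphi$ be one of the functions
$$d_r^{-2},\qquad d_r^{-4},\qquad \min\big(1,\ w^9(d_{r-1}+d_r)^{-9}\big).$$
Summing over $x\in I_{r+1}$ and over $d,d'$, we find that $\mathbf E\varphi$ is $\tilde O(p_r^2)$, $\tilde O(p_r^3)$ and $\tilde O(p_r^8w^8)$, respectively. Non-rigid partitions contribute a negligible amount.

It remains to de-Poissonize. Each $\varphi$ depends on at most three parts, and changes by a bounded factor when a box is added. Put $a_s=\mathbb E_s\varphi$. Summing over these parts $i$, we get from (2.1) and the Cauchy–Schwarz inequality
$$a_s-a_{s+1}\le\sum_i\sum_{\lambda\in\mathbb Y_s}\frac{\varphi(\lambda)\psi(\lambda)\psi(\lambda+e_i)}{\sqrt{s+1}}\le\frac{C(a_s+a_{s+1})}{\sqrt s}.$$
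Hence $a_s\ge ca_n$ for $n\le s\le n+\sqrt n$, and so $a_n\le C\,\mathbf E\varphi$. ∎

By convexity, $(\ell_i-\ell_r)^{-2}\le(r-i)^{-3}\sum_{i\le s<r}d_s^{-2}$. The expectation of the right-hand side is $\tilde O(p_r^2/(r-i)^2)$. Therefore
$$\mathbb E_n\sum_{r>k}(\ell_i-\ell_r)^{-2}\lesssim\frac{p_k^2}{k+1-i}\qquad(i\le k).\tag{3.5}$$

### 3.4. Translations

We use the Frobenius formula, valid for all large $N$:
$$\psi(\lambda)=\sqrt{|\lambda|!}\ \prod_{i<r\le N}(\ell_i-\ell_r)\Big/\prod_{i\le N}(\ell_i+N)!.\tag{3.6}$$
In the next lemma we compare two opposite translations, as in Pfister's proof of the Mermin–Wagner theorem [Pfi81].

**Lemma 3.3.** *For $1\le k\le n$ and $\nu\in\{\omega_k,e_k\}$,*
$$\mathbb E_n(R_\nu^\pm-1)^2\lesssim p_k^2,\qquad \mathbb E_n|R^+_\nu+R^-_\nu-2|\lesssim p_k^2 .$$

*Proof.* Let $V$ be the sum of $(\ell_i-\ell_r)^{-2}$ over the pairs $i<r$ with $\nu_i\ne\nu_r$. By (3.5), $\mathbb E_nV\lesssim p_k^2$.

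Letting $N\to\infty$ in (3.6) gives $R^+_\nu R^-_\nu\ge\prod(1-(\ell_i-\ell_r)^{-2})$, with the product over the same pairs. This product vanishes if one of $\lambda\pm\nu$ is not a partition. Thus
$$R_\nu^++R_\nu^-\ge2\sqrt{R_\nu^+R_\nu^-}\ge2-2V.$$
On the other hand, $\mathbb E_n(R_\nu^\pm)^2=\sum_\lambda\psi(\lambda\pm\nu)^2\le1$. It follows that each expectation in the statement is at most $4\mathbb E_nV$. ∎

On rigid partitions, one half of this estimate holds pointwise.

**Lemma 3.4.** *Let $1\le k\le n^{1/3}$ and let $\lambda\in\mathbb Y_n$ be rigid. Suppose that a partition $\mu$ is obtained by increasing each of the first $k+2$ parts of $\lambda$ by an amount between $0$ and $1/p_k$. Then*
$$\psi(\mu+\omega_k)\ge e^{-\tilde O(p_k)}\psi(\mu).$$

*Proof.* By (3.5), the quantity $\Sigma=\sum_{i\le k<r}p_i^{-1}(\ell_i-\ell_r)^{-2}$ has expectation $\tilde O(p_k)$. By Lemma 3.3 and Markov's inequality, there is a rigid $\bar\lambda\in\mathbb Y_n$ with
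$$\Sigma(\bar\lambda)\lesssim p_k,\qquad R^+_{\omega_k}(\bar\lambda)\ge1-\tilde O(p_k).$$

Put $\Delta_r=|\mu_r-\bar\lambda_r|$. By (3.6), the pair $i\le k<r$ contributes $\log(1+1/d)$ to $\log R^+_{\omega_k}$, where $d=\ell_i-\ell_r$. This function of $d$ is convex, and its derivative is at most $d^{-2}$ in absolute value. Since also $|\mu|\ge n$, the limit $N\to\infty$ gives
$$\log R^+_{\omega_k}(\mu)\ge\log R^+_{\omega_k}(\bar\lambda)-\sum_{i\le k<r}\frac{\Delta_i+\Delta_r}{(\bar\ell_i-\bar\ell_r)^2}.$$

For $r\le c_0\theta$, Lemma 3.1 gives $\Delta_r\lesssim1/p_r$. So all the terms $\Delta_i$, and the terms $\Delta_r$ with $r\le c_0\theta$, contribute $\tilde O(\Sigma(\bar\lambda))$.

For $r>c_0\theta$ the denominator is at least $c\theta^2$, while
$$\sum_{r>c_0\theta}\Delta_r\le\sum_x|Q_x(\lambda)-Q_x(\bar\lambda)|\lesssim\theta.$$
These terms contribute $\tilde O(k/\theta)=\tilde O(p_k^3)$. ∎

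**Lemma 3.5.** *Let $1\le k\le n^{1/4}$, and let $\nu$ be a sum of at most two vectors, each equal to $\omega_{k-1}$ or $\omega_{k+1}$. Then*
$$\sum_{\lambda\in\mathbb Y_n:\ g_k=0}\psi(\lambda)\,|\psi(\lambda-\nu)-\psi(\lambda)|\lesssim p_k^4 .$$

*Proof.* Let $\pi_s=\mathbb P_s(g_k=0)$, where $s=n+O(k)$. The indicator of $g_k=0$ can change only if the part $k$ or $k+1$ grows, and then $g_k\le1$ both before and after the step. By (2.1), the Cauchy–Schwarz inequality and Lemma 3.2, $|\pi_{s+1}-\pi_s|\lesssim p_k^3/\theta$.

Let $j=k\pm1$, and sum over all finitely supported integer sequences $\mu$ with total $s$ and $\mu_k=\mu_{k+1}$. By Lemmas 3.1, 3.2 and 3.4,
$$\begin{aligned}\sum_\mu|\psi(\mu+\omega_j)^2-\psi(\mu)^2|&=\pi_{s+j}-\pi_s+2\sum_\mu\big(\psi(\mu)^2-\psi(\mu+\omega_j)^2\big)_+\\&\lesssim p_k^6+p_k\pi_s+n^{-10}\lesssim p_k^4 .\end{aligned}$$
The claim follows from the triangle inequality and the bound $a|b-a|\le|b^2-a^2|$ for $a,b\ge0$. ∎

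## 4. Transitions between the columns

### 4.1. Up and down operators

Let $\mathcal H_n=\ell^2(\mathbb Y_n)$, with norm $\|\cdot\|$. The restriction $\psi_n$ of $\psi$ is a unit vector; we omit its index when the context determines it. Put $\|F\|_1=\langle\psi,|F|\rangle\le\|F\|$.

Let $UF(\lambda)=\sum_iF(\lambda-e_i)$ and $D=U^*$. The following relations are classical [Sta88]:
$$DU-UD=1,\qquad U\psi_{n-1}=\sqrt n\,\psi_n,\qquad D\psi_n=\sqrt n\,\psi_{n-1}.$$
For their use in the spectral analysis of Markov chains see [Ful09]. By (2.1), the growth process carries the signed measure $\psi F$ at time $s$ to the measure $\psi\cdot P_{s,t}F$ at time $t$, where $P_{s,t}=\sqrt{s!/t!}\;U^{t-s}$.

Define $H=n-UD$ on $\mathcal H_n$. The relations above give $H\psi=0$ and $HU=UH$, and by induction $0\le H\le n$. They also give $P_{s,t}^*P_{s,t}=\prod_{i=s+1}^t(1-H/i)$. Hence $P_{s,t}$ is a contraction, and
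$$\|P_{s,t}H\|\le\sup_{u\ge0}ue^{-u(t-s)/2t}\le\frac{t}{t-s}.\tag{4.1}$$

For a partition $\nu$ let $S_\nu F(\lambda)=F(\lambda-\nu)$. This is an isometry. Write $S_k=S_{\omega_k}$, and let $Z_k$ be multiplication by the indicator of $g_k=0$. Lemma 3.3 gives
$$\|S_k\psi-\psi\|\lesssim p_k,\qquad\|S_k^*\psi-\psi\|\lesssim p_k.\tag{4.2}$$

For $k\ge1$ we have
$$US_k=S_kU+Z_kS_{k+1},\qquad DS_k=S_kD+Z_kS_{k-1}.\tag{4.3}$$
Indeed, the left-hand sides, applied to $F$ and evaluated at $\lambda$, equal $\sum_iF(\lambda-\omega_k\mp e_i)$. If $g_k>0$, then $\lambda-\omega_k$ is a partition and we get the first term on the right. If $g_k=0$, only $i=k+1$ contributes to the first sum and only $i=k$ to the second.

### 4.2. Avoiding a collision

Put
$$b_k(t)=1-\sqrt{1-k/t},\qquad \sigma_k(s,t)=\prod_{i=s+1}^t(1-b_k(i)).$$

**Lemma 4.1.** *Let $\nu=\sum_{k\in\mathcal A}\omega_k$ for a finite set $\mathcal A$ of positive integers. Start the growth process at time $s$ from the signed measure $\psi\cdot S_\nu F$. Discard the paths on which some $g_k$ with $k\in\mathcal A$ vanishes during $[s,t]$. The measure which remains at time $t$ is*
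$$\sigma_{|\nu|}(s,t)\ \psi\cdot S_\nu P_{s-|\nu|,\,t-|\nu|}F .$$

*Proof.* Subtraction of $\nu$ maps the remaining paths bijectively onto all paths from $\mathbb Y_{s-|\nu|}$ to $\mathbb Y_{t-|\nu|}$. The factor $\sigma_{|\nu|}(s,t)$ is the ratio of the normalizing constants of $P_{s,t}$ and $P_{s-|\nu|,t-|\nu|}$. ∎

Since $\sigma_k(s,t)\to0$ as $t\to\infty$, each gap almost surely vanishes infinitely often.

Take $\nu=\omega_j$ and $s\le t\le 4s$. By (4.2), the remaining mass is
$$\sigma_j(s,t)\Big(\langle\psi,F\rangle+\tilde O\big(p_j\|P_{s-j,t-j}F\|\big)\Big).\tag{4.4}$$
Comparing this with the case $t=s$, we see that the discarded mass is
$$\tilde O\Big(\big(p_j+j(t-s)/s\big)\|F\|\Big).\tag{4.5}$$

### 4.3. The state after a collision

In this subsection and the next, $1\le k\le t^{1/4}$, $p=p_{k,t}$, $j=k-1$ and $t'=t-j$. Define two vectors in $\mathcal H_t$:
$$v_t=\frac1{\sqrt t}Z_kS_{k+1}\psi,\qquad \bar v_t=\frac1{2t}(k-H)S_k\psi .$$
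By (4.3), if the process has the measure $\psi\cdot S_k\psi$ at time $t-1$, then the part with $g_k=0$ at time $t$ is $\psi v_t$. The next lemma replaces $v_t$ by a vector to which (4.1) applies.

**Lemma 4.2.** *The vectors $\bar v_t$ and $\bar v_{t'}$ are non-negative. The vectors $v_t$, $\bar v_t$ and $S_j\bar v_{t'}$ are within $\tilde O(pk/t)$ of one another in the norm $\|\cdot\|_1$.*

*Proof.* On $\mathcal H_t$ we have $k-H=UD-(t-k)$. Applying both identities (4.3) gives
$$2t\,\bar v_t=\sqrt{t-k}\;Z_kS_{k+1}\psi+UZ_kS_{k-1}\psi\ \ge0 .$$
Since $Z_kS_k=0$, the last term equals
$$\sqrt{t-k+1}\,Z_kS_{k-1}\psi+B_t,\qquad\text{where } B_t=(UZ_k-Z_kU)S_{k-1}\psi.$$
The same formulas hold with $t'$ in place of $t$.

The value $B_t(\lambda)$ is a sum of at most two terms $\pm\psi(\lambda-e_i-\omega_{k-1})$ with $i\in\{k,k+1\}$. Such a term is present only if $g_k\le1$ both for $\lambda$ and for $\lambda-e_i$. By the Cauchy–Schwarz inequality and Lemma 3.2,
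$$\|B_t\|_1+\|S_jB_{t'}\|_1\lesssim p^3.$$

Finally, $S_j$ commutes with $Z_k$, and $\|Z_k\psi\|_1\lesssim p^3$. Lemma 3.5 now shows that each of the three vectors is within $\tilde O(p^4/\sqrt t)=\tilde O(pk/t)$ of $t^{-1/2}Z_k\psi$. ∎

### 4.4. Forgetting a collision

For $F\in\mathcal H_t$, start the growth process at time $t$ from the measure $\psi F$. Put $\tau_{k+1}=t$ and
$$\tau_i=\min\{s\ge\tau_{i+1}:g_i(\lambda^{(s)})=0\},\qquad i=k,\dots,1 .$$
By (2.2), a route with $x_m^{(t)}=k$ has $T_{i-1}=\tau_i$.

Let $\mathcal L_{k,t}[F]$ be the signed law of $(\tau_k,\dots,\tau_1)$; for $k=0$ it is just the mass $\langle\psi,F\rangle$. We write $|\cdot|$ for the $\ell^1$ norm of a signed measure, so that $|\mathcal L_{k,t}[F]|\le\|F\|_1$.

**Proposition 4.3.** $\ \big|\mathcal L_{j,t}[v_t-b_k(t)S_j\psi]\big|\lesssim pk/t$.

*Proof.* We have $b_k(t)=\frac{k}{2t'}+O(k^2/t^2)$. So by Lemma 4.2 it is enough to estimate $\mathcal L_{j,t}[S_jF_0]$, where
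$$F_0=\bar v_{t'}-\frac k{2t'}\psi=\frac1{2t'}(k-H)(S_k\psi-\psi).$$
Put $F_h=P_{t',t'+h}F_0$. By (4.1) and (4.2),
$$\|F_h\|\lesssim p/h\qquad(1\le h\le2t/k).\tag{4.6}$$

Since $H\psi=0$, we have $\langle\psi,\bar v_s\rangle=\frac k{2s}(1+\tilde O(p))$ for $s=t,t'$. Together with Lemma 4.2 and (4.2), this gives
$$|\langle\psi,F_0\rangle|+|\langle\psi,S_jF_0\rangle|\lesssim pk/t.\tag{4.7}$$
This settles the case $j=0$.

For $j\ge1$ let $h_i=2^i\lceil pt/k\rceil$, and let $I=O(\log t)$ be the first index with $h_I\ge t/k$. We split $\mathcal L_{j,t}[S_jF_0]$ according to the value of $\tau_j-t$. By Lemma 4.1, the paths with $\tau_j>t+h$ produce at time $t+h$ a measure whose absolute value is at most $\psi\cdot S_j|F_h|$.

*Late collisions.* The part with $\tau_j-t>h_I$ has norm at most $\|F_{h_I}\|\lesssim pk/t$.

*Intermediate collisions.* Let $i<I$. We apply (4.5) to $|F_{h_i}|$ and use (4.6). The part with $h_i<\tau_j-t\le h_{i+1}$ has norm
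$$\tilde O\big((p+kh_i/t)\,p/h_i\big)=\tilde O(pk/t).$$

*Early collisions.* The part with $\tau_j-t\le h_0$ is a difference $\alpha-\beta$ of non-negative measures, coming from $\bar v_{t'}$ and $\frac k{2t'}\psi$ respectively. By (4.5), $|\beta|\lesssim pk/t$. By (4.4), the total mass of $\alpha-\beta$ is
$$\langle\psi,S_jF_0\rangle-\sigma_j(t,t+h_0)\big(\langle\psi,F_0\rangle+\tilde O(p\|F_{h_0}\|)\big).$$
This is $\tilde O(pk/t)$ by (4.6) and (4.7). Hence $|\alpha|+|\beta|\lesssim pk/t$.

Adding the $O(\log t)$ parts completes the proof. ∎

### 4.5. The law of all the jump times

Let $\mathcal D_{k,n}$ be the law of the jump times of the following chain. It starts from $k$ at time $n$, and at each time $t>n$ it moves from $i$ to $i-1$ with probability $b_i(t)$.

**Proposition 4.4.** *For $1\le k\le n^{1/4}$ we have $|\mathcal L_{k,n}[\psi]-\mathcal D_{k,n}|\lesssim kp_{k,n}$.*

*Proof.* By (4.2) it suffices to bound $\varepsilon_{k,n}=|\mathcal L_{k,n}[S_k\psi]-\mathcal D_{k,n}|$. Write $[t]$ for the unit mass at $t$. Decomposing according to the first jump and using Lemma 4.1, we get
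$$\begin{aligned}\mathcal L_{k,n}[S_k\psi]&=\sum_{t>n}\sigma_k(n,t-1)\,[t]\otimes\mathcal L_{k-1,t}[v_t],\\ \mathcal D_{k,n}&=\sum_{t>n}\sigma_k(n,t-1)\,b_k(t)\,[t]\otimes\mathcal D_{k-1,t}.\end{aligned}$$
The weights $\sigma_k(n,t-1)b_k(t)$ sum to one, and $b_k(t)\ge k/2t$. Proposition 4.3 therefore gives
$$\varepsilon_{k,n}\le\sup_{t>n}\big(C(\log t)^Cp_{k,t}+\varepsilon_{k-1,t}\big).$$
The function $(\log t)^Ct^{-1/6}$ is eventually decreasing, and $\varepsilon_{0,t}=0$. By induction, $\varepsilon_{k,n}\le Ck(\log n)^Cp_{k,n}$. ∎

## 5. Proof of the main result

### 5.1. The position at a given time

The next lemma is a quantitative form of [MMŚ21, Proposition 3.9].

**Lemma 5.1.** *If $n\ge2m$ and $z=m/\sqrt n\ge1$, then*
$$\delta\big((x_m^{(n)},\lambda^{(n)}),\ \operatorname{Pois}(z)\times\mathbb P_n\big)\lesssim z\,(z/\sqrt n)^{1/3}.$$

*Proof.* We use the Markov chain $(\kappa^{(t)},\lambda^{(t)})$ of Fact 2.1. Let $\beta_t$ be the law of a sum of independent Bernoulli variables with means $s^{-1/2}$, where $n-m<s\le t$. Its mean is at most $2z$.

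Start from $[k]\times\mathbb P_{t-1}$ and make one step. The pair $(k+1,\lambda)$ receives the probability $\psi(\lambda)^2R^-_{e_{k+1}}(\lambda)/\sqrt t$, and $(k,\lambda)$ receives the rest of $\psi(\lambda)^2$. By Lemma 3.3 and Jensen's inequality, the image of $\beta_{t-1}\times\mathbb P_{t-1}$ is therefore within $\tilde O(n^{-1/2}(z/\sqrt n)^{1/3})$ of $\beta_t\times\mathbb P_t$.

Markov kernels contract total variation, so the total error is at most the sum of these $m$ errors. Finally, Le Cam's inequality and a comparison of the means give $\delta(\beta_n,\operatorname{Pois}(z))=O(zm/n)$, which is within the claimed bound. ∎

### 5.2. Proof of Theorem 1.1

We may assume that $m$ is large and $K\le m^{1/5}$. Let
$$n=\left\lfloor \frac{m^2}{4(K+\log^2m)^2}\right\rfloor,\qquad z=\frac m{\sqrt n}.$$
Then $2z\le n^{1/4}$, and $\mathbb P(K<N(z)\le2z)\ge1-2e^{-c\log^2m}$.

The process $t\mapsto N(m/\sqrt t)$ first takes a value at most $x$ at the time $\lceil m^2/\xi_x^2\rceil$, almost surely. It is a Markov chain which at time $t$ moves from $i$ to a $\operatorname{Binom}(i,\sqrt{1-1/t})$ value. This step is within $O(i^2/t^2)$ of the step of the chain in Section 4.5. So, given $N(z)=k$, the law of its jump times after $n$ is within $O(k^2/n)$ of $\mathcal D_{k,n}$.

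Lemma 5.1, the Markov property and Proposition 4.4 now yield
$$\delta_{m,K}\lesssim z(z/\sqrt n)^{1/3}=(z^5/m)^{1/3}\lesssim(K^5/m)^{1/3}.$$

It remains to pass from times to rows. Take a maximal coupling of the two vectors and extend it to a coupling of $\mathcal T$ and $(\xi_x)$. By Lemma 3.1, outside an event of probability $\delta_{m,K}+O(1/m)$, we have $T_x=\lceil m^2/\xi_x^2\rceil>n$ for all $x\le K$, and every $\lambda^{(t)}$ with $t\ge n$ is rigid. In that case (2.2) and Lemma 3.1 give
$$\left|\frac{Y_x}{2\sqrt{T_x}}-1\right|\le\sup_{t\ge n}C(\log t)^Cp_{K+1,t}^2\lesssim(K^2/m)^{2/3}.$$
Since $\sqrt{T_x}=(1+O(1/n))\,m/\xi_x$, this proves (1.2). ∎

## 6. Repulsion of the jumps

### 6.1. A test event

Let $K=K_M$ and put
$$n=\lceil(4M/K)^2\rceil,\quad p=p_{K,n},\quad\Gamma=Kp,\quad h=\Big\lceil\frac{n\log M}{K^2}\Big\rceil,\quad w=\lceil p^{-1}\Gamma^{-5/12}\rceil .$$
Then
$$\Gamma\asymp(\log M)^{5A/3},\qquad \hat h:=h/\sqrt n\asymp p^{-2}\Gamma^{-1}\log M.$$
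The constants and exponents hidden in $\lesssim$ will not depend on $A$. We choose $A$ large, and then let $M\to\infty$.

Call a vector $(t_0\ge\dots\ge t_K)$ *crowded* if $t_K\le n$ and, for some $x<K$,
$$n+h\le t_{x+1}\le2n,\qquad t_x\le t_{x+1}+h.$$

Uniformly for $M\le m<2M$, the Poisson vector $(\lceil m^2/\xi_x^2\rceil)_{x\le K}$ is crowded with probability $1-o(1)$. Indeed, $m/\sqrt n\le K/2$, so $t_K\le n$ with probability $1-o(1)$. Further, $(n+h,2n]$ contains $\asymp K^2/\log M$ disjoint blocks of length $h$. The numbers of the values $\lceil m^2/\xi_x^2\rceil$, $x\in\mathbb N_0$, in these blocks are independent Poisson variables with means $\asymp(\log M)/K$. The probability that none of them is at least $2$ is at most $e^{-c\log M}$.

We will show that for most $m$ the vector $(T_x)_{x\le K}$ is rarely crowded.

### 6.2. Two nearby collisions

The proof of the next lemma uses a forward and a backward martingale, in the manner of Lyons and Zheng [LZ88].

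**Lemma 6.1.** *Let $2\le k\le K$ and $n\le a\le3n$. The probability that each of $g_{k-1}$ and $g_k$ takes a value smaller than $w$ during $[a,a+2h]$ is $\tilde O((pw)^8)$.*

*Proof.* Fix $i\in\{k-1,k,k+1\}$ and write $R^\pm=R^\pm_{e_i}$. For $a<t\le a+2h$ put
$$X=\lambda_i^{(t)}-\lambda_i^{(a)},\qquad \Lambda^+=\sum_{s=a+1}^t\frac{R^+(\lambda^{(s-1)})}{\sqrt s},\qquad\Lambda^-=\sum_{s=a+1}^t\frac{R^-(\lambda^{(s)})}{\sqrt s},$$
and $\Lambda=\sum_{s=a+1}^ts^{-1/2}\le2\hat h$.

The summands of $\Lambda^+$ and $\Lambda^-$ are the conditional probabilities that the part $i$ grows at time $s$, given the past and the future respectively. Thus $X-\Lambda^\pm$ is a sum of forward, respectively backward, martingale differences bounded by $1$. The total conditional variance is at most $\Lambda^\pm$.

By Lemma 3.3 and Markov's inequality, outside an event of probability $\tilde O(\hat hp^2/w)=\tilde O(1/w)$ we have
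$$\sum_{s=a+1}^{a+2h}s^{-1/2}\,|R^++R^--2|(\lambda^{(s)})\le w/2.$$
Shifting the summation index in $\Lambda^+$ costs $O(1)$. So in this case $|\Lambda^++\Lambda^--2\Lambda|\le w$ for all $t$.

Freedman's inequality [Fre75] gives
$$\mathbb P\big(|X-\Lambda^\pm|\ge w/2,\ \Lambda^\pm\le4\hat h+w\big)\le2e^{-cw^2/(\hat h+w)}\le n^{-10},$$
because $w^2/\hat h\asymp\Gamma^{1/6}/\log M$. Hence, outside an event of probability $\tilde O(1/w)$, we have $|X-\Lambda|\le w$ for all $t$ and all three values of $i$.

In that case each of the two gaps stays within $2w$ of its initial value. The event in the statement then forces $d_{k-1}+d_k\le6w$ at time $a$. Lemma 3.2 completes the proof, since $1/w\le(pw)^8$ for large $M$. ∎

Fix $2\le k\le K$. Give a path $\gamma_a\nearrow\dots\nearrow\gamma_b$, where $b=a+2h$, the weight
$$\psi(\gamma_a+e_{k+1})\,\psi(\gamma_b)\sqrt{a!/b!}.\tag{6.1}$$
This weight has density $R^+_{e_{k+1}}(\gamma_a)$ with respect to (2.1). Let $W_{k,a}(i,i')$ be the total weight of the paths on which $\min g_k=i$ and $\min g_{k-1}=i'$.

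**Lemma 6.2.** $\ \sum_{a=n}^{2n}W_{k,a}(0,0)\lesssim np^2\Gamma^{-5/2}$.

*Proof.* By Lemma 3.1 and the Cauchy–Schwarz inequality, the paths with a non-rigid endpoint have total weight $O(n^{-5})$.

Take any other path of positive weight counted in $W_{k,a}(0,0)$. Translate it by $\nu=i\omega_k+i'\omega_{k-1}$, where $0\le i,i'<w$. The image is counted in $W_{k,a+|\nu|}(i,i')$. By repeated use of Lemma 3.4, the product of the two values of $\psi$ in (6.1) is multiplied by at least $e^{-\tilde O(pw)}$. The square root is multiplied by at least $e^{-2Kwh/n}$. Both bounds tend to $1$ if $A$ is large. Therefore
$$W_{k,a}(0,0)\le2W_{k,a+|\nu|}(i,i')+O(n^{-5}).$$

We sum over $a$ and average over $i,i'$:
$$\sum_{a=n}^{2n}W_{k,a}(0,0)\le\frac2{w^2}\sum_{a=n}^{3n}\ \sum_{i,i'<w}W_{k,a}(i,i')+O(n^{-4}).$$
By Lemma 3.3, the inner sum differs by $\tilde O(p)$ from the probability in Lemma 6.1. As $p\le(pw)^8$ for large $M$, the right-hand side is $\tilde O(np^8w^6)=\tilde O(np^2\Gamma^{-5/2})$. ∎

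### 6.3. Proof of Theorem 1.2

Suppose that $(T_x)_{x\le K}$ is crowded, with witness $x$. Consider any of the $h$ integers $a\in[T_{x+1}-h,T_{x+1})\subset[n,2n]$. The position $k=x_m^{(a)}$ satisfies $x+2\le k\le K$, and both $g_k$ and $g_{k-1}$ vanish during $[a,a+2h]$. By (2.3), the Markov property and Lemma 6.2,
$$\begin{aligned}\frac1M\sum_{M\le m<2M}\mathbb P\big((T_x)_{x\le K}\text{ is crowded}\big)&\le\frac1{Mh}\sum_{k=2}^K\sum_{a=n}^{2n}\sqrt{a+1}\;W_{k,a}(0,0)\\&\lesssim\frac{K\sqrt n}{M}\cdot\frac nh\cdot p^2\Gamma^{-5/2}\lesssim\Gamma^{-1/2}.\end{aligned}$$
For large $A$ this tends to zero. By Section 6.1, the average of $\delta_{m,K}$ over $M\le m<2M$ tends to $1$. Finally, $\delta_{m,K_m}\ge\delta_{m,K}$ because $K_m\ge K$. ∎

## 7. Coalescence of the routes

### 7.1. The limit flow

Put $n(u)=\lfloor M^2e^{2u}\rfloor$. For $u_0\le u$, let $\Phi^M_{u_0,u}(k)$ be the value at time $n(u)$ of the solution of the recursion (2.2) started from $k$ at time $n(u_0)$. This map is non-decreasing in $k$.

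Let $\Pi_1,\Pi_2,\dots$ be independent Poisson point processes on $\mathbb R$, where $\Pi_k$ has intensity $k$. Consider particles which jump from $k$ to $k-1$ at the points of $\Pi_k$. Let $\Phi_{u_0,u}(k)$ be the position at time $u$ of the particle started from $k$ at time $u_0$.

**Proposition 7.1.** *As $M\to\infty$, the probability that $g_k$ does not vanish during $[n(u),n(u')]$ tends to $e^{-k(u'-u)}$.*

*For fixed $u_0$, each finite family of the variables $\Phi^M_{u_0,u}(k)$ converges in distribution to the corresponding family $\Phi_{u_0,u}(k)$, and is asymptotically independent of $\mathcal T|_{\le n(u_0)}$.*

*Proof.* Fix $K$ and $\mathcal A\subset\{1,\dots,K\}$. Put $\nu=\sum_{k\in\mathcal A}\omega_k$, $s=n(u)$ and $t=n(u')$. Let $\varphi(\lambda)$ be the conditional probability, given $\lambda^{(s)}=\lambda$, that no $g_k$ with $k\in\mathcal A$ vanishes during $[s,t]$. By Lemma 4.1,
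$$\psi\varphi=\sigma_{|\nu|}(s,t)\,S_\nu P^*_{s-|\nu|,t-|\nu|}S_\nu^*\psi .$$
The contraction $P^*$ sends $\psi$ to $\psi$. The contractions $S_\nu$ and $S_\nu^*$ do so up to $o(1)$, by (4.2). Consequently
$$\varphi\longrightarrow\prod_{k\in\mathcal A}e^{-k(u'-u)}\qquad\text{in }L^2(\mathbb P_s).$$
This proves the first claim.

Now take a grid $u_0<\dots<u_J$ which contains the times of interest. Let $I_{k,i}$ indicate that $g_k$ vanishes during $(n(u_{i-1}),n(u_i)]$; by Lemma 3.2, the omitted endpoint does not matter. We apply inclusion–exclusion in each interval, and then the Markov property. It follows that the conditional law of $(I_{k,i})_{k\le K,\,i\le J}$ given $\mathcal T|_{\le n(u_0)}$ converges in probability to the law of the indicators of $\Pi_k\cap(u_{i-1},u_i]\ne\emptyset$.

Suppose that for each $i$ at most one indicator equals $1$. Then in both models a particle at $k\le K$ moves to $k-1$ during the $i$-th interval if its indicator equals $1$, and stays otherwise. The limiting probability that this assumption fails tends to zero with the mesh of the grid. ∎

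### 7.2. Proof of Theorem 1.3

We use the variable $z=e^{-u}$. For a large $z_0=e^{-u_0}$, the position $k_i=x_{m_i}^{(n(u_0))}$ is asymptotically $\operatorname{Pois}(s_iz_0)$, by Lemma 5.1. Thus $k_i/z_0\to s_i$ in probability, as $M\to\infty$ and then $z_0\to\infty$.

By Proposition 7.1, the later positions of the lazy routes are asymptotically given by an independent flow $\Phi$ started from $k_1,\dots,k_l$. Particles of this flow move independently until they meet. So they can be obtained by gluing independent particles $\tilde N_1,\dots,\tilde N_l$ as in Section 1.6. Here $\tilde N_i(z)$ is the number of points in $[0,z]$ among $k_i$ independent uniform points of $[0,z_0]$.

For fixed $z_1$, the restriction of $\tilde N_i$ to $[0,z_1]$ converges in total variation to that of $N_i$ as $z_0\to\infty$. Moreover, for decreasing $z$ the process $\tilde N_i(z)/z$ is a martingale with variance at most $k_i/(z_0z)$. By Doob's inequality, two of the processes meet in $[z_1,z_0]$ with probability $O(1/z_1)$, where the constant depends on the $s_i$. The same holds for the $N_i$ on $[z_1,\infty)$. Letting $M$, $z_0$ and $z_1$ tend to infinity in this order, we obtain
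$$\big(x_{m_i}^{(\lfloor M^2/z^2\rfloor)}\big)_{i\le l}\longrightarrow(X_i(z))_{i\le l}$$
in the sense of finite-dimensional distributions.

Finally, fix one of the routes and a column $x$. By Theorem 1.1, $Y_x/\sqrt{T_x}\to2$ in probability, and $M/\sqrt{T_x}$ has a continuous limit law. So the events $\{Y_x\le\lfloor2M/z\rfloor\}$ and $\{T_x\le\lfloor M^2/z^2\rfloor\}$ differ by a set of probability $o(1)$. The two parametrizations therefore have the same limit. ∎

### 7.3. Proof of Theorem 1.4

The route with $m=0$ fills the column $0$, so let $x\ge1$. Put $M=y/2$.

*The dual process.* As usual for coalescing flows, we follow the boundaries between the particles backwards in time. For $v\ge0$ let
$$B_x(v)=\min\{k:\Phi_{-v,0}(k)\ge x\}.$$
This process starts from $x$ and jumps from $k$ to $k+1$ when $-v$ crosses a point of $\Pi_k$. It is thus a Yule process, and $e^{-v}B_x(v)$ converges almost surely to a $\operatorname{Gamma}(x)$ variable $G_x$. The processes $B_x$ and $B_{x+1}$ are independent until they meet, and equal afterwards.

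To find the probability of a meeting we use the symmetry argument known for ties in Pólya's urn. Continue the two processes independently after they meet. Their limits $G$ and $G'$ are then independent Gamma variables with parameters $x$ and $x+1$. The inequality $G>G'$ requires a meeting, and given a meeting it has probability $\frac12$. Hence the probability of never meeting is
$$\varrho=1-2\,\mathbb P(G>G')=1-2\,\mathbb P\big(\operatorname{Binom}(2x,\tfrac12)>x\big)=4^{-x}\binom{2x}x .$$
Since $G\ne G'$ almost surely, we also have $\mathbb P(G_x<G_{x+1})=\varrho$.

*The lazy version.* Let $O_n$ be the event that $x_m^{(n)}=x$ for some $m\le n$. We claim that $\mathbb P(O_{n(0)})\to\varrho$.

Fix $v$ and $K$. Each new route starts at the rightmost outer corner. So by monotonicity, the position of any route at time $n(0)$ is either $\Phi^M_{-v,0}(k)$ for some $k\le K$, or at least $\Phi^M_{-v,0}(K)$. Proposition 7.1 with $K\to\infty$ gives
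$$\limsup\mathbb P(O_{n(0)})\le\mathbb P\big(B_x(v)<B_{x+1}(v)\big).$$
The right-hand side tends to $\varrho$ as $v\to\infty$.

For the lower bound, take a finite set of numbers $s>0$ and the routes with $m=\lfloor sM\rfloor$. Their positions at time $n(-v)$ are asymptotically $\operatorname{Pois}(se^v)$, and asymptotically independent of the later flow. Letting $v\to\infty$ gives
$$\liminf\mathbb P(O_{n(0)})\ge\mathbb P(G_x<s<G_{x+1}\text{ for one of these }s).$$
As the finite set increases to $\mathbb Q_+$, the right-hand side increases to $\varrho$. This proves the claim.

*Return to rows.* The box $(x,y)$ lies in the bumping tree if and only if $O_n$ occurs for $n=\mathcal T_{x,y}-1$, where $\mathcal T_{x,y}$ is the entry of this box. By Lemma 3.1, $\mathcal T_{x,y}/M^2\to1$ in probability.

A route can enter the column $x$, start in it, or leave it only at a time when $g_x$ or $g_{x+1}$ vanishes. By Proposition 7.1, this happens during $[n(-\epsilon),n(\epsilon)]$ with probability $O(x\epsilon)+o(1)$. Letting $\epsilon\to0$ completes the proof. ∎
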